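# Framization and the principal block of a spets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Kessar, Malle and Semeraro on the dimension of the principal $\ell$-block of a $\mathbb Z_\ell$-spets. For a non-rational Weyl group $W$ it was known only for split spetses with $q\equiv1\pmod\ell$ and $\ell\nmid|W|$. We express the dimension as the convolution square of a framed trace, and we estimate this square through the Fourier transform. For the imprimitive groups we obtain a closed formula and a stronger congruence.

## 1. Introduction

Brauer's theory of blocks imposes strong arithmetic conditions on the character degrees of a finite group. For instance, the dimension of the principal $\ell$-block is divisible by the order of a Sylow $\ell$-subgroup, and by no higher power of $\ell$. The spetses of Broué, Malle and Michel [BMM1, BMM2, Ma1] are systems of polynomials that behave like the unipotent degrees of a finite reductive group. Their Weyl group $W$ is a complex reflection group, so in general no finite group is present to explain such conditions.

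Kessar, Malle and Semeraro [KMS1] attached a principal block $B_0$, with a defect group $S$, to a simply connected $\mathbb Z_\ell$-spets and a prime power $q$, for $\ell$ very good. In [KMS2, Conjecture 1] they conjectured that
$$(\dim B_0)_\ell=|S|\qquad\text{and}\qquad(\dim B_0)_{\ell'}\equiv|R|_{\ell'}\pmod\ell, \tag{1.1}$$
where $R$ is the relative Weyl group determined by $q$ modulo $\ell$. They proved this for rational $W$, and for split spetses with $q\equiv1\pmod\ell$ and $\ell\nmid|W|$. For the latter they introduced an algebra of Yokonuma type. When $\ell$ divides $|W|$, that algebra accounts for only part of the block. This case, the case $q\not\equiv1$ and the twisted spetses were left open.

Algebras of Yokonuma type are examples of *framization*, the enlargement of a Hecke algebra by a finite torus. In their work on the framization of the Temperley–Lieb algebra, Goundaroulis, Juyumaya, Kontogeorgis and Lambropoulou [GJKL] regard the parameters of a framed trace as a function on a finite group. The expressions to be controlled are convolution powers of this function, and the Fourier transform reduces them to a question about a support. The method originates in Gérardin's solution of the E–system [JL, Appendix].

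The purpose of this paper is to prove (1.1) in general (Theorem 5). The reciprocals of the Schur elements of a Hecke algebra are the Fourier coefficients of a class function $\xi$. After framization, $\dim B_0$ is essentially the convolution square of this function. At $w$, its Fourier transform along the torus is supported on the fixed points of $w$. The smallness of this support has to be compensated by the vanishing of $\xi(w)$, and the proof consists in establishing enough vanishing.

For the imprimitive groups we show that $\xi(w)$ vanishes to the order of the codimension of the fixed space of $w$. We then show that the characters missed by the torus are accounted for by letting the torus depend on $w$ (Theorem 2). This settles all primes dividing $|W|$. For the primitive groups we use Bessel's inequality. Here we need the symmetrising trace conjecture, recently proved by Chavli, Chlouveraki, Pfeiffer and Psaromiligkos [CCPP].

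The Fourier transform along the torus in Section 4 parallels the computation in [GJKL]. Reading the dimension as a coefficient of the square of a central element is an idea of [KMS2, §2.3]. We also use the results of [KMS2] for rational groups, and for five primitive groups when $q\equiv1$.

The paper is organized as follows. Section 2 recalls Hecke algebras, spetses and the principal block. In Section 3 we study the Fourier transform of the canonical trace, and in Section 4 we add the framing. Section 5 treats the infinite series, and Section 6 the relative Weyl groups of small rank. In Section 7 we prove the conjecture.

## 2. Preliminaries

### 2.1. *Notation*

Throughout, $\ell$ is an odd prime and $v$ is the $\ell$-adic valuation. We fix an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. We allow $q$ to be any element of $\mathbb Z_\ell^\times$ of infinite order. Let $\zeta\in\mathbb Z_\ell^\times$ be the root of unity congruent to $q$, and let $a=v(q-\zeta)$. The variables $x,y,h$ are related by
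$$x=\zeta(1+y)=\zeta\exp(h).$$
Thus $v(y)=a$ at $x=q$. We write $C_{d,n}=G(d,1,n)$ for the group of monomial matrices with non-zero entries in $\mu_d$.

Suppose that a quantity $F_P$ is given for each parabolic subgroup $P$ of a reflection group. Its *connected part* $F_P^\circ$ is defined by
$$F_P=\sum_{P'\le P}F^\circ_{P'} .$$
We shall use the following observation. Suppose that $F_P$ is a sum of terms indexed by tuples of elements of $P$, that each term depends only on its tuple, and that each tuple lies in a parabolic subgroup of rank at most $k$. Then $F_P^\circ=0$ whenever $P$ has rank greater than $k$.

### 2.2. *The canonical trace*

Let $W$ be a complex reflection group with braid group $B$, and let $\pi\in B$ be the full twist. For a reflecting hyperplane $H$, let $e_H$ be the order of its pointwise stabilizer $W_H$. Let $s_H\in W_H$ have determinant $\omega_H=\exp(2\pi i/e_H)$, and let $\mathbf s_H$ be a braided reflection above it. The generic Hecke algebra is the quotient of $\mathbb Z[u_{H,j}^{\pm1}]B$ by the relations $\prod_{j=0}^{e_H-1}(\mathbf s_H-u_{H,j})=0$. The parameters depend only on the orbit of $H$.

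**Theorem 1** ([CCPP], conjectured in [BMM1]). *The generic Hecke algebra has a unique symmetrising trace $\tau$, with values in $\mathbb Z[u_{H,j}^{\pm1}]$, which becomes the canonical trace of the group algebra at $u_{H,j}=\omega_H^j$ and satisfies*
$$\tau(b^{-1})^*=\tau(b\pi)/\tau(\pi)\qquad(b\in B).$$
*Here $*$ inverts all the parameters.*

Over the field of fractions, $\tau$ is the coefficient of $1$ in a basis consisting of braids [KMS2, Proposition 3.2]. Hence $\tau(b)$ is symmetric in the parameters of each orbit. It is also homogeneous in them, of the degree that $b$ has in the braided reflections of that orbit.

A *cyclotomic specialization* is a substitution
$$u_{H,j}=\omega_H^j(1+y)^{m_{H,j}},\qquad m_{H,j}\in\mathbb Q .$$
Parabolic subgroups always carry the inherited specialization. We then have $\tau=\sum_{\chi\in\operatorname{Irr}W}\chi/f_\chi$. The Schur elements $f_\chi\in\mathbb C[[y]]$ have constant term $|W|/\chi(1)$. They do not change if a constant is added to the exponents of one orbit.

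The $f_\chi$ are Laurent polynomials in the $(1+y)^{m_{H,j}/z}$ over the integers of the character field, where $z$ is the number of roots of unity in that field (see [Ma2] and [KMS2, §3.1]). So $f_\chi\in\mathbb Z_\ell[[y]]$ if $W$ is $\ell$-adic and the exponents are $\ell$-integral.

### 2.3. *Spetses*

Let $\mathbb G=W\phi\subset\mathrm{GL}(V)$ be a reflection coset of finite order. We write $W_{\mathbb G}=W$, and we define $P_{\mathbb G}$ by
$$\frac1{P_{\mathbb G}(x)}=\frac1{|W|}\sum_{g\in\mathbb G}\frac1{\det(1-xg^{-1})}. \tag{2.1}$$
Then $P_{\mathbb G}=\prod_i(1-\epsilon_ix^{d_i})$, where the $d_i$ are the degrees of $W$ and the $\epsilon_i^{\pm1}$ are the eigenvalues of $\phi$ on basic invariants. For a subcoset $\mathbb M$ we set $[\mathbb G:\mathbb M]=P_{\mathbb G}/P_{\mathbb M}$.

For a subspace $Y$, let $\mathbb G_Y$ be the set of $g\in\mathbb G$ that act on $Y$ as $\zeta$. The non-empty sets $\mathbb G_Y$ are the *$\zeta$-split Levi cosets*. For such a coset $\mathbb M$, let $U(\mathbb M)$ be the subspace on which all its elements act as $\zeta$, and let $r(\mathbb M)=\dim U(\mathbb M)$.

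The maximal $\zeta$-eigenspaces of elements of $\mathbb G$ are conjugate under $W$ [LS]. We fix one of them, $U$, and we set
$$r=\dim U,\qquad \mathbb L=\mathbb G_U,\qquad R=N_W(U)/C_W(U).$$
The *relative Weyl group* $R$ is a reflection group on $U$. We call $\zeta$ *regular* if $C_W(U)=1$.

A spets is a coset with $W$ spetsial, together with a set of unipotent characters $\gamma$ having degrees $\gamma(1)\in\mathbb C[x]$. Its Levi cosets are again spetses. We use the following standard properties; see [BMM2, §4] and [Ma1].

**(S1)** The unipotent characters are partitioned into series, indexed by the $W$-classes of *$\zeta$-cuspidal pairs* $(\mathbb K,\lambda)$. Here $\mathbb K$ is a $\zeta$-split Levi coset, and $\lambda$ is a unipotent character of $\mathbb K$ such that $\lambda(1)/P_{\mathbb K}$ has a pole of order $r(\mathbb K)$ at $\zeta$. The stabilizer of the pair, modulo $W_{\mathbb K}$, is a reflection group $W_{\mathbb G}(\mathbb K,\lambda)$ on $U(\mathbb K)$. Its characters $\chi$ index the series, and
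$$\gamma_\chi(1)=\pm\,\lambda(1)\,[\mathbb G:\mathbb K]/f_\chi$$
for a cyclotomic specialization whose exponents have denominators at most $e_H$. The *principal series* is that of $(\mathbb L,1)$, with group $R$.

**(S2)** The exponents at a hyperplane $H$ are those of the series of $(\mathbb K,\lambda)$ in $\mathbb G_H$. Degrees and series are compatible with direct products. A coset permuting $k$ factors cyclically has those of one factor, with $x$ replaced by $x^k$. For a root of unity $\theta$, the coset $\theta\mathbb G$ has those of $\mathbb G$, with $x$ replaced by $\theta^{-1}x$. The split coset of the symmetric group has the unipotent degrees of the general linear group.

**(S3)** For every complex number $x$ near $\zeta$,
$$\sum_\gamma\Big|\frac{\gamma(1)}{P_{\mathbb G}}\Big|^2=\frac1{|W|}\sum_{g\in\mathbb G}|\det(1-xg^{-1})|^{-2}.$$
This is the identity between unipotent degrees and fake degrees, summed over all families.

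### 2.4. *The principal block*

We now adopt the setting of [KMS1, KMS2]. The coset $\mathbb G$ acts on a $\mathbb Z_\ell$-lattice $L$, and $\phi$ has order prime to $\ell$. The pair $(W,L)$ is simply connected, and $\ell$ is very good for it. Since $R$ is $\ell$-adic, the exponents of the principal series are $\ell$-integral. The defect group has order
$$|S|=\ell^{ar}|R|_\ell .$$
For $s\in L\otimes\mathbb Q_\ell/\mathbb Z_\ell$ we set $\mathbb G(s)=\{g\in\mathbb G: gs=qs\}$. The fusion classes of $S$ correspond to the $W$-orbits of those $s$ for which $\mathbb G(s)$ is non-empty. The centralizer of $s$ is the spets $\mathbb G(s)$, a coset of the stabilizer $W_s$.

**Definition 1** ([KMS1, §6], [KMS2]). The characters of $B_0$ are the pairs $(s,\gamma)$, where $s$ runs over these classes and $\gamma$ over the principal series of $\mathbb G(s)$. The degree of $(s,\gamma)$ is $[\mathbb G:\mathbb G(s)]\,\gamma(1)$. The number $\dim B_0$ is the sum of the squares of the degrees, evaluated at $x=q$.

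Let $\mathbb L_s$ and $R_s$ be the minimal $\zeta$-split Levi coset and the relative Weyl group of $\mathbb G(s)$. By (S1),
$$\dim B_0=\sum_s[\mathbb G:\mathbb L_s]^2\sum_{\chi\in\operatorname{Irr}R_s}f_{s,\chi}^{-2}. \tag{2.2}$$
Conjecture (1.1) is the case $b=1$ of the congruence
$$\dim B_0\in\ell^{ar}\,|R|\,(1+\ell^b\mathbb Z_\ell). \tag{2.3}$$

**Remark 1.** For cosets that are not real, the usual normalizations of the index differ by a root of unity, and this affects its square. Ours has constant term $1$, as do the degrees of Deligne–Lusztig characters in [BMM1]. The choice is forced by the statement. If $W=\mu_m$ and $\phi=1$, with $\zeta\in\mu_m$, then the monic index would give $\dim B_0\equiv m(1-\zeta^{-2})\pmod\ell$.

**Lemma 1.** *At $x=q$ we have $[\mathbb G:\mathbb L]\in|R|(1+\ell^a\mathbb Z_\ell)$.*

*Proof.* The elements of $\mathbb G$ with a $\zeta$-eigenspace of dimension $r$ form the disjoint union of the $|W|/(|W_{\mathbb L}||R|)$ conjugates of $\mathbb L$. Comparing the poles of order $r$ in (2.1), we obtain $[\mathbb G:\mathbb L](\zeta)=|R|$.

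The $\ell'$-part of an element of $\mathbb L$ lies again in $\mathbb L$. Hence $P_{\mathbb G}$ and $P_{\mathbb L}$ are products of factors $1-\theta(1+y)^k$, with $\theta$ a root of unity of order prime to $\ell$. The lowest term of such a factor is $1-\theta$ if $\theta\neq1$, and $-ky$ if $\theta=1$. Since $\ell$ is odd, at $x=q$ the ratio of the factor to its lowest term is congruent to $1$ modulo $\ell^a$. ∎

## 3. Fourier transform and the canonical trace

In this section $W$ is any complex reflection group with a cyclotomic specialization.

### 3.1. *Convolution squares*

**Definition 2.** We set
$$\xi_W=\sum_{\chi\in\operatorname{Irr}W}\frac{\chi}{f_\chi},\qquad \mathrm E_W=\sum_{w\in W}\xi_W(w)\,\xi_W(w^{-1}),\qquad \mathrm N_W=\sum_{w\in W}|\xi_W(w)|^2 .$$
Here $\chi$ is the character of the group, and in $\mathrm N_W$ we take $h$ to be a small complex number.

The class function $\xi=\xi_W$ plays the role of the trace parameters of [GJKL], and $\mathrm E_W=(\xi*\xi)(1)$ the role of the quantity $E$ there. We have $\xi(1)=\tau(1)=1$, and $\xi(w)=O(h)$ for $w\ne1$. By the orthogonality relations,
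$$\mathrm E_W=|W|\sum_\chi f_\chi^{-2},\qquad \mathrm N_W=|W|\sum_\chi|f_\chi|^{-2}. \tag{3.1}$$

We shall also use the Fourier transform of the exponents on $\mathbb Z/e_H\mathbb Z$:
$$\widehat m_H(k)=\frac1{e_H}\sum_jm_{H,j}\,\omega_H^{jk},\qquad \mathsf c_H=e_H\sum_k\widehat m_H(k)\,s_H^{-k},\qquad \mathsf c=\sum_H\mathsf c_H .$$
When it is convenient we normalize the exponents so that $\widehat m_H(0)=0$.

Let $\alpha_H$ be a linear form defining $H$. The connection with form $\frac h{2\pi i}\sum_H\mathsf c_H\,d\log\alpha_H$ is flat. Its monodromy $\rho$ identifies the specialized Hecke algebra with $\mathbb C[[h]]W$ [BMR, §4]. The element $\rho(\mathbf s_H)$ is conjugate to $s_H\exp(h\mathsf c_H/e_H)$, and $\rho(\pi)=\exp(h\mathsf c)$.

If $b\in B$ lies above $w\in W$, then the expansion of the monodromy in iterated integrals reads
$$\rho(b)=w\,(1+hA_1+h^2A_2+\cdots). \tag{3.2}$$
Here $A_j$ is a linear combination of products of $j$ elements of $\bigcup_HW_H$. Extending $\xi$ linearly, we have
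$$\tau(b)=\xi(\rho(b)). \tag{3.3}$$

**Proposition 1.** *Suppose that every $w\ne1$ has a lift $b\in B$ with $\tau(b)=0$. Then $\xi(w)$ is divisible by $y^{\operatorname{cd}(w)}$, where $\operatorname{cd}(w)$ is the codimension of the fixed space of $w$.*

*Proof.* We show by induction on $k$ that $h^{\min(k,\operatorname{cd}(w))}$ divides $\xi(w)$ for all $w$. This is trivial for $k=0$. Assume it for $k$, and let $\operatorname{cd}(w)\ge k+1$. By (3.2) and (3.3),
$$\xi(w)=-\sum_{j\ge1}h^j\,\xi(wA_j).$$
Every group element occurring in $wA_j$ has codimension at least $k+1-j$. Hence each term of the sum is divisible by $h^{k+1}$. ∎

### 3.2. *The groups $C_{d,n}$*

Let $d\ge2$ divide $\ell-1$, and let $Q=(1+y)^e$ with $e$ prime to $\ell$. We give the coordinate hyperplanes of $C_{d,n}$ arbitrary $\ell$-integral exponents, and the other hyperplanes the parameters $(Q,-1)$. We set
$$\eta_j=\frac{(1-Q)^j}{1-Q^j}.$$
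We call a cycle of a monomial matrix *balanced* if the product of its entries is $1$.

**Proposition 2.** *Let $w\in C_{d,n}$, and let $w_0\in C_{d,k}$ be formed by its unbalanced cycles. Then:*

1. *$\xi_{C_{d,n}}(w)=\xi_{C_{d,k}}(w_0)\prod\eta_j$, where $j$ runs over the lengths of the balanced cycles of $w$;*
2. *at $x=q$ we have $v(\xi_{C_{d,k}}(w_0))\ge ak-v(k!)$.*

*Proof.* The Ariki–Koike basis consists of the elements $L_1^{c_1}\cdots L_n^{c_n}T_\sigma$, with $0\le c_i<d$ and $\sigma\in S_n$. Up to units these are braids, and they lift each element of $C_{d,n}$ once. The trace $\tau$ vanishes on all of them except $1$ [BrMa, Mat].

This basis contains the corresponding basis of the parabolic subalgebra of $C_{d,k}\times S_{n-k}$. So $\tau$ restricts to the canonical trace of that subalgebra, and $\xi$ restricts to $\xi_{C_{d,k}}\otimes\xi_{S_{n-k}}$. The element $w$ is conjugate to a pair $(w_0,\sigma)$ in this subgroup.

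For a partition $\nu$ we have $1/f_\nu=(1-Q)^{|\nu|}s_\nu(1,Q,Q^2,\dots)$. By the Frobenius formula, $\xi_{S_{n-k}}(\sigma)$ is the product of the $\eta_j$ over the cycles of $\sigma$. This proves (1).

We turn to (2). Let $[j]=(1-Q^j)/(1-Q)$. By [CJ], the Schur element of a $d$-partition of $k$ is a product of three kinds of factors:

- a power of $Q$, with a sign;
- the numbers $[j]$, for the hook lengths $j$ of its components;
- factors $Q^iu_j/u_{j'}-1$ with $j\ne j'$, where the $u_j$ are the parameters of the coordinate hyperplanes.

The last factors are units of $\mathbb Z_\ell[[y]]$. The product of the $[j]$ divides $[k]!=[1]\cdots[k]$ in $\mathbb Z[Q]$. Hence $[k]!\,\xi(w_0)\in\mathbb Z_\ell[[y]]$.

Since $w_0$ fixes no non-zero vector, this series is divisible by $y^k$, by Proposition 1. Finally, $v([k]!)=v(k!)$ at $x=q$. ∎

### 3.3. *The terms of low order*

We return to an arbitrary $W$, and we normalize $\widehat m_H(0)=0$. Write
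$$\varphi_\chi=\frac{|W|}{\chi(1)f_\chi}=1+\alpha_\chi h+\beta_\chi h^2+\cdots .$$
Let $\langle\,\cdot\,\rangle$ be the mean over $\operatorname{Irr}W$ with weights $\chi(1)^2/|W|$. Then
$$\langle\varphi\rangle=1,\qquad \langle\varphi^2\rangle=\mathrm E_W,\qquad \langle|\varphi|^2\rangle=\mathrm N_W.$$
Let $\xi'(w)$ be the coefficient of $h$ in $\xi(w)$. The central element $\sum_w\xi'(w^{-1})w$ acts in $\chi$ by $\alpha_\chi$. Let $c_\chi$ be the scalar by which $\mathsf c$ acts.

**Lemma 2.** *We have $\bar\alpha_\chi=-\alpha_\chi-c_\chi$, and*
$$\langle\alpha\beta\rangle=-\langle\bar\alpha\beta\rangle+\tfrac12\langle c^2\alpha\rangle+\tfrac16\langle c^3\rangle .$$

*Proof.* On $\mathbb C[[h]]$, let $*$ conjugate the coefficients and send $h$ to $-h$. It inverts the parameters. The map $b\mapsto\chi(\rho(b^{-1}))^*$ is an irreducible character of the Hecke algebra which reduces to $\chi$ at $h=0$. So it equals $\chi\circ\rho$.

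Taking $b=\pi^{-1}$ in Theorem 1 shows that $\tau(\pi)$ is a unit. Being symmetric, it is, up to sign, a monomial in the products $\prod_ju_{H,j}$. These are constant under our normalization, so $\tau(\pi)=1$. Theorem 1 now gives
$$\varphi_\chi^*=\exp(hc_\chi)\,\varphi_\chi .$$
The coefficient of $h$ is the first assertion.

Taking means, we get $\langle\exp(hc)\varphi\rangle=1=\langle\varphi\rangle$. The coefficient of $h^3$ gives
$$\langle c\beta\rangle+\tfrac12\langle c^2\alpha\rangle+\tfrac16\langle c^3\rangle=0.$$
It remains to substitute $\alpha=-\bar\alpha-c$ in $\langle\alpha\beta\rangle$. ∎

We define the *excess* of $W$ by
$$\delta_W=\sum_{w\in W}|\xi'(w)|^2-\sum_H\sum_{k=1}^{e_H-1}k^2\,|\widehat m_H(k)|^2 .$$

**Lemma 3.** *We have $\delta_W\ge0$. Equality holds if and only if $\xi'$ is supported on the reflections and $\xi'(s_H^k)=-k\,\widehat m_H(k)$ for all $H$ and $0<k<e_H$. It holds when $W$ has rank one.*

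*Proof.* Fix $H$ and drop it from the notation. By (3.3),
$$\tau(\mathbf s^k)=\big(\xi'(s^k)+k\,\widehat m(k)\big)h+O(h^2).$$
In rank one the left side is $0$, which proves the last assertion.

In general, $\tau(\mathbf s^k)$ is an integer polynomial in the elementary symmetric functions of the parameters of the various orbits, and in the inverses of the top ones. The top ones specialize to $\pm1$. For $0<i<e$, Newton's identities show that the $i$-th one specializes to $\pm e\,\widehat m(i)h+O(h^2)$. By homogeneity, only the $k$-th function of the orbit of $H$ can contribute to the coefficient of $h$. Hence
$$\xi'(s^k)=(en_k-k)\,\widehat m(k)\qquad\text{with } n_k\in\mathbb Z .$$

The first identity of Lemma 2 says that $\xi'(s^k)+\overline{\xi'(s^{-k})}=-e\,\widehat m(k)$. Put $n=n_k$. Then
$$|\xi'(s^k)|^2+|\xi'(s^{-k})|^2=\big((k-en)^2+(e-k+en)^2\big)\,|\widehat m(k)|^2 .$$
The first factor exceeds $k^2+(e-k)^2$ by $2en(en+e-2k)$, which is positive for every integer $n\neq0$. Summing over $H$ and $k$ proves the lemma. ∎

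## 4. A framization of the canonical trace

In this section $\mathbb G$ is as in §2.4 and $\ell\nmid|W|$. Let $\Lambda=L\cap U$ and $T=\ell^{-a}\Lambda/\Lambda$.

**Lemma 4.** *The classes in (2.2) correspond to the orbits of $R$ on $T$. For $s\in T$ we can take $\mathbb L_s=\mathbb L$. The group $R_s$ is the stabilizer of $s$ in $R$. It is parabolic, and it carries the inherited specialization.*

*Proof.* Every $g\in\mathbb G$ has order prime to $\ell$. So $L$ is the direct sum of its $\zeta$-eigenlattice and a sublattice on which $g-q$ is invertible. Hence every solution of $gs=qs$ comes from the $\zeta$-eigenlattice, is killed by $\ell^a$, and is conjugate into $T$.

Let $s\in T$ and $g\in\mathbb L$. The group generated by $W_s$ and $\zeta^{-1}g$ fixes $s$ and has order prime to $\ell$. By averaging, $s$ has a lift $\tilde s$ fixed by this group. Then $\tilde s\in U$, and $\mathbb G(s)$ is the $\zeta$-split Levi coset defined by the span of $\tilde s$. The assertions on $\mathbb L_s$ and $R_s$ follow, using (S2).

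The maximal eigenspaces of $\mathbb G(s)$ are conjugate under $W_s$. Therefore two elements of $T$ that are conjugate under $W$ are conjugate under $R$. ∎

Let $\widehat T$ be the dual group of $T$. The irreducible characters $\psi_{s,\chi}$ of the framed group $\widehat T\rtimes R$ are indexed by the same pairs as the characters of $B_0$. We define the *framed trace* by
$$\Xi=\sum_{s,\chi}\psi_{s,\chi}/f_{s,\chi}.$$
The formula for induced characters gives
$$\Xi(tw)=\sum_{s\in T^w}t(s)\,\xi_{R_s}(w)\qquad(t\in\widehat T,\ w\in R). \tag{4.1}$$
So the Fourier transform of $t\mapsto\Xi(tw)$ is supported on $T^w$. When $\xi_{R_s}(w)$ does not depend on $s$, this function is a multiple of a sum of distinct characters. That is the form of the solutions of the E–system.

**Proposition 3.** *We have*
$$\dim B_0=\frac{[\mathbb G:\mathbb L]^2}{|R|}\sum_P\ell^{a(r-\operatorname{rk}P)}\,\mathrm E_P^\circ ,$$
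*where $P$ runs over the parabolic subgroups of $R$.*

*Proof.* By orthogonality on the framed group, $(\Xi*\Xi)(1)=|T||R|\sum_{s,\chi}f_{s,\chi}^{-2}$. By (4.1) and orthogonality on $\widehat T$, the same number is
$$|T|\sum_{w}\sum_{s\in T^w}\xi_{R_s}(w)\,\xi_{R_s}(w^{-1})=|T|\sum_{s\in T}\mathrm E_{R_s}=|T|\sum_P|T^P|\,\mathrm E_P^\circ .$$
Since $|P|$ is prime to $\ell$, we have $|T^P|=\ell^{a(r-\operatorname{rk}P)}$. Now apply (2.2). ∎

**Corollary 1.** *Suppose that $y^{\operatorname{rk}P+1}$ divides $\mathrm E_P^\circ$ for every non-trivial parabolic subgroup $P$ of $R$. Then (2.3) holds with $b=a$.*

*Proof.* The Schur elements are units of $\mathbb Z_\ell[[y]]$, so $\mathrm E_P^\circ\in\mathbb Z_\ell[[y]]$. In Proposition 3 the trivial subgroup contributes $\ell^{ar}$. Every other term is divisible by $\ell^{a(r+1)}$. We conclude by Lemma 1. ∎

## 5. The infinite series

In this section $W=G(m,p,n)$ with $p\in\{1,m\}$, $m\ge3$ and $n\geq4$. Then $m$ divides $\ell-1$, and we may take $L=\mathbb Z_\ell^n$. The prime $\ell$ may divide $|W|$.

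### 5.1. *The centralizers*

The normalizer of $W$ is generated by $C_{m,n}$ and the scalars [BMM1, §3]. By (S2) a scalar can be absorbed into $q$. So we may assume that $\mathbb G=C_{m,n}$ if $p=1$. If $p=m$, we may assume that $\mathbb G$ consists of the elements of $C_{m,n}$ whose entries have a given product $\omega$.

Let $e$ be the order of $\zeta^m$, and set $d=me$ and $Q=(1+y)^e$. Then $\mu_m$ and $\zeta$ generate $\mu_d$.

A cycle of length $j$ has the eigenvalue $\zeta$ exactly when the product of its entries is $\zeta^j$. This forces $e\mid j$. Thus the elements of $\mathbb L$ have $r$ fixed cycles of length $e$, with $r$ as large as possible, and they are arbitrary on the remaining coordinates.

We call $\mathbb G$ *special* if $p=m$ and $\omega=\zeta^n$. In that case $r=n/e$ and $R=G(d,m,r)$. Otherwise $R=C_{d,r}$, and $r$ is the largest integer with $er\le n$ (if $p=1$) or $er<n$ (if $p=m$). We write $R(k)$ for $G(d,m,k)$ or $C_{d,k}$ accordingly. By (S2), the hyperplanes of $R$ other than the coordinate ones have the parameters $(Q,-1)$.

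Consider the orbits $O$ of $\mu_m\langle q\rangle$ on the non-zero elements of $\mathbb Q_\ell/\mathbb Z_\ell$. An orbit has *level* $0$ if its elements have order at most $\ell^a$. It has *level* $i\geq1$ if they have order $\ell^{a+i}$. An orbit of level $i$ has $d\ell^i$ elements. So the numbers of orbits of the various levels are
$$N_0=\frac{\ell^a-1}d,\qquad N_i=\frac{\ell^a-\ell^{a-1}}d\quad(i\ge1).$$

**Lemma 5.** *The classes in (2.2) are described by the families $(k_O)$ of non-negative integers with*
$$k:=r-\sum_Ok_O\,\ell^{i(O)}\ge0,$$
*where $i(O)$ is the level of $O$. Each family gives one class, except that it gives $m$ classes if $\mathbb G$ is special and $k=0$. For such a class,*
$$R_s=R(k)\times\prod_OS_{k_O},\qquad [\mathbb G:\mathbb L_s]=[\mathbb G:\mathbb L]\prod_O\eta_{\ell^{i(O)}}^{\,k_O}.$$
*The factor $R(k)$ carries the specialization inherited from $R$. The factor $S_{k_O}$ has the parameters $(Q^{\ell^{i(O)}},-1)$.*

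*Proof.* The $C_{m,n}$-orbit of $s$ is the multiset of the $\mu_m$-orbits of its coordinates. If $\mathbb G(s)$ is non-empty, this multiset is stable under $q$. Hence, for each $O$, it contains all the $e\ell^{i(O)}$ elements of $O/\mu_m$ with a common multiplicity $k_O$.

On the corresponding coordinates, an element of $\mathbb G(s)$ permutes $e\ell^{i}$ copies of $S_{k_O}$ cyclically, where $i=i(O)$. The product of the entries around this cycle of copies is $\zeta^{e\ell^i}$, because $q^{e\ell^i}$ acts on $O$ as that root of unity. By (S2), this factor is the general linear group of rank $k_O$ with $x$ replaced by $Q^{\ell^i}$. All its unipotent characters lie in the principal series, and it contributes $(1-Q^{\ell^i})^{k_O}$ to $P_{\mathbb L_s}$.

Suppose that $s$ has $n_0$ zero coordinates. On them we obtain the same coset of $G(m,p,n_0)$ as in the $\zeta$-split Levi coset with $r-k$ fixed cycles of length $e$. Its relative Weyl group is $R(k)$, with the inherited specialization. In $P_{\mathbb L}$, these $r-k$ cycles contribute $(1-Q)^{r-k}$. This gives the formula for the index.

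If $p=1$ or $n_0>0$, the $C_{m,n}$-orbit of $s$ is a single $W$-orbit, and $\mathbb G(s)$ is non-empty. If $p=m$ and $n_0=0$, it splits into $m$ orbits. In that case every $g\in C_{m,n}$ with $gs=qs$ has entries with product $\zeta^n$. So these orbits contribute exactly when $\mathbb G$ is special. ∎

If $\mathbb G$ is special, we give the coordinate hyperplanes of $C_{d,k}$ the $m$-th roots of the parameters of the coordinate hyperplanes of $R$. When $e=1$ we give them the $m$-th roots of unity. For $k\ge1$, Clifford theory then applies to the Hecke algebras of $G(d,m,k)\le C_{d,k}$ [Ma1, GIM].

Namely, a cyclic group of order $m$ acts on $\operatorname{Irr}C_{d,k}$. A character $\chi$ with a stabilizer of order $t$ restricts to a sum of $t$ characters, each with Schur element $(t/m)f_\chi$. Consequently,
$$\sum_{\chi\in\operatorname{Irr}G(d,m,k)}f_\chi^{-2}=m\sum_{\chi\in\operatorname{Irr}C_{d,k}}f_\chi^{-2}. \tag{5.1}$$

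### 5.2. *A closed formula*

For $w\in C_{d,r}$, let $T_w$ be the kernel of $w-q\zeta^{-1}$ on $(\mathbb Q_\ell/\mathbb Z_\ell)^r$. Its order is the product of the numbers $\ell^{a+v(j)}$, where $j$ runs over the lengths of the balanced cycles of $w$. These groups take the place of the supports $T^w$ in (4.1).

**Theorem 2.** *With $\xi=\xi_{C_{d,r}}$, we have*
$$\dim B_0=\frac{[\mathbb G:\mathbb L]^2}{|R|}\sum_{w\in C_{d,r}}|T_w|\,\xi(w)\,\xi(w^{-1}).$$

*Proof.* We introduce the series
$$Z(X)=\sum_{k\ge0}\frac{\mathrm E_{C_{d,k}}}{d^kk!}X^k,\qquad A_i(X)=\sum_{\nu}f_\nu(Q^{\ell^i})^{-2}\big(\eta_{\ell^i}^2X^{\ell^i}\big)^{|\nu|},$$
where $\nu$ runs over all partitions. By (2.2), (3.1), (5.1) and Lemma 5,
$$\dim B_0=\frac{[\mathbb G:\mathbb L]^2}{|R|}\;d^rr!\;[X^r]\;Z(X)\prod_{i\ge0}A_i(X)^{N_i}. \tag{5.2}$$
In the special case, every family acquires a factor $m$. It comes from (5.1) if $k\ge1$, and from the number of classes if $k=0$. This agrees with $|R|=d^rr!/m$.

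The formula for $f_\nu$ in the proof of Proposition 2 and the Cauchy identity give
$$\log A_i(X)=\sum_{j:\ \ell^i\mid j}\frac{\ell^i}j\,\eta_j^2X^j .$$

Let $Z_0$ be defined like $Z$, but keeping in $\mathrm E_{C_{d,k}}$ only the elements without balanced cycles. A set of size $j$ carries $(j-1)!\,d^{j-1}$ balanced cycles. So Proposition 2(1) and the exponential formula give
$$Z(X)=Z_0(X)\exp\Big(\sum_{j\ge1}\frac{\eta_j^2}{dj}X^j\Big).$$
Now
$$1+dN_0+\sum_{i=1}^{v(j)}\ell^i\,dN_i=\ell^{a+v(j)}.$$
Hence the series in (5.2) equals
$$Z_0(X)\exp\Big(\sum_{j\ge1}\ell^{a+v(j)}\frac{\eta_j^2}{dj}X^j\Big).$$
Expanding it again by the exponential formula, we obtain the stated sum. ∎

**Theorem 3.** *For the spetses of this section, (2.3) holds with $b=a$.*

*Proof.* In the sum of Theorem 2, the identity contributes $\ell^{ar}$. By Proposition 2(1), the term of any other $w$ is a product of one factor for each balanced cycle and one factor for $w_0$.

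A balanced cycle of length $j$ contributes $\ell^{a+v(j)}\eta_j^2$. Since $v(\eta_j)=(j-1)a-v(j)$, this factor has valuation
$$ja+\big((j-1)a-v(j)\big).$$
The bracket is $0$ for $j=1$. It is at least $a$ for $j\ge2$, because $\ell$ is odd.

If $w_0$ has size $k\ge1$, then by Proposition 2(2) its factor has valuation at least
$$ka+\big(ka-2v(k!)\big).$$
Here the bracket is at least $a$, because $2v(k!)\le k-1$.

So every $w\ne1$ contributes a multiple of $\ell^{a(r+1)}$. Lemma 1 completes the proof. ∎

## 6. Relative Weyl groups of small rank

For the primitive groups we do not assume that the canonical trace has the two properties used in Proposition 2, namely vanishing on lifts and compatibility with parabolic subalgebras. The low-order information that we need will be extracted from (S3).

### 6.1. *The cuspidal part of Parseval's identity*

Let $P$ be a parabolic subgroup of $W_{\mathbb G}(\mathbb K,\lambda)$, with fixed space $Y\subset U(\mathbb K)$. The coset $\mathbb G_Y$ contains $\mathbb K$ and its translates by the lifts of elements of $P$. Hence
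$$U(\mathbb G_Y)=Y. \tag{6.1}$$

**Lemma 6.** *For any spets $\mathbb G$ we have, as $h\to0$,*
$$\sum_{(\mathbb K,\lambda)}|W_{\mathbb K}|\,\Big|\frac{\lambda(1)}{P_{\mathbb K}}\Big|^2\,\mathrm N^\circ_{W_{\mathbb G}(\mathbb K,\lambda)}=O\big(|h|^{-2r(\mathbb G)}\big).$$
*The sum is over all $\zeta$-cuspidal pairs for which $W_{\mathbb G}(\mathbb K,\lambda)$ has rank $r(\mathbb K)-r(\mathbb G)$.*

*Proof.* Let $\mathbb M$ be a $\zeta$-split Levi coset. A cuspidal pair of $\mathbb M$ has $|W_{\mathbb M}|/(|W_{\mathbb K}||W_{\mathbb M}(\mathbb K,\lambda)|)$ conjugates under $W_{\mathbb M}$. So (S1), (S3) and (3.1) give
$$\sum_{g\in\mathbb M}|\det(1-xg^{-1})|^{-2}=\sum_{(\mathbb K,\lambda),\ \mathbb K\subset\mathbb M}|W_{\mathbb K}|\,\Big|\frac{\lambda(1)}{P_{\mathbb K}}\Big|^2\,\mathrm N_{W_{\mathbb M}(\mathbb K,\lambda)} .$$
The group $W_{\mathbb M}(\mathbb K,\lambda)$ is the pointwise stabilizer of $U(\mathbb M)$ in $W_{\mathbb G}(\mathbb K,\lambda)$. By (S2) it carries the inherited specialization. We expand each $\mathrm N$ into the connected parts $\mathrm N_P^\circ$.

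By (6.1), a subgroup $P$ with fixed space $Y$ occurs on the right exactly when $\mathbb M\supset\mathbb G_Y$. An element $g$ occurs on the left exactly when $\mathbb M\supset\mathbb G_{\ker(g-\zeta)}$.

We now apply Möbius inversion over the poset of all $\mathbb M$. This retains the terms with $Y=U(\mathbb G)$, and those with $\ker(g-\zeta)=U(\mathbb G)$. The former make up the sum in the statement. Each of the latter is $O(|h|^{-2r(\mathbb G)})$. ∎

### 6.2. *Ranks at most three*

**Theorem 4.** *Let $\mathbb G$ be as in §2.4, with $\ell\nmid|W|$. Suppose that $r\le2$, or that $r=3$ and $\zeta$ is regular. Then (2.3) holds with $b=a$.*

*Proof.* We verify the hypothesis of Corollary 1. For every non-trivial reflection group we have $\mathrm E=1+O(h^2)$ and $\mathrm N=1+O(|h|^2)$. Hence $\mathrm E^\circ=O(h^2)$ and $\mathrm N^\circ=O(|h|^2)$. This settles the parabolic subgroups of rank one.

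Let $P\le R$ be parabolic of rank $k\in\{2,3\}$, with fixed space $Y$. By (6.1), the spets $\mathbb G_Y$ has $r(\mathbb G_Y)=r-k$, and its relative Weyl group is $P$. We apply Lemma 6 to $\mathbb G_Y$ and multiply by $|h|^{2r}$.

The right side becomes $O(|h|^4)$. By (S1), so does the term of every pair with $r(\mathbb K)\le r-2$. The same holds for a pair with $r(\mathbb K)=r-1$, because its group has rank $k-1\geq1$. Therefore
$$\sum\kappa_{\mathbb K,\lambda}(h)\,\mathrm N^\circ_{W_{\mathbb G_Y}(\mathbb K,\lambda)}=O(|h|^4). \tag{6.2}$$
Here the sum is over the pairs with $r(\mathbb K)=r$ whose group has rank $k$, and each $\kappa_{\mathbb K,\lambda}$ is continuous and positive at $h=0$. The principal pair is among them.

*The case $k=2$.* For a group of rank two, the coefficient of $|h|^2$ in $\mathrm N^\circ$ is its excess, since the groups of rank one have excess zero. By Lemma 3 all the excesses are non-negative. So (6.2) forces $\delta_P=0$.

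By Lemma 3 again, $\xi'_P$ is supported on the reflections, where it agrees with the functions $\xi'$ of the subgroups of rank one. The coefficient of $h^2$ in $\mathrm E_P$ is $\sum_w\xi'(w)\xi'(w^{-1})$. It is therefore a sum of terms attached to single reflections, and its connected part vanishes. Thus $\mathrm E_P^\circ=O(h^3)$.

*The case $k=3$.* Now $\zeta$ is regular, so $\mathbb L$ is a torus. Only the conjugates of the principal pair occur in (6.2), and we obtain
$$\mathrm N_P^\circ=O(|h|^4).$$
The proper parabolic subgroups of $P$ have excess zero, by the previous case. So the coefficient of $|h|^2$ gives $\delta_P=0$. As before, the coefficient of $h^2$ in $\mathrm E_P^\circ$ vanishes.

The coefficient of $h^2\bar h$ in $\mathrm N_P^\circ$ gives $\langle\bar\alpha\beta\rangle_P^\circ=0$. Since $\langle\varphi\rangle=1$, the coefficient of $h^3$ in $\mathrm E_P^\circ$ is $2\langle\alpha\beta\rangle_P^\circ$. By Lemma 2, it remains to show that the connected parts of $\langle c^2\alpha\rangle$ and $\langle c^3\rangle$ vanish.

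For $P$ and for each of its parabolic subgroups, $\alpha$ and $c$ are the eigenvalues of linear combinations of reflections. By Lemma 3, the coefficient of a reflection does not depend on the subgroup. The mean of the eigenvalues of a central element is its coefficient at $1$. So both means are sums over the triples of reflections with product $1$.

Such a triple fixes the intersection of its first two hyperplanes. Hence it lies in a parabolic subgroup of rank at most two, and both connected parts vanish. Thus $\mathrm E_P^\circ=O(h^4)$, and the proof is complete. ∎

## 7. The dimension of the principal block

### 7.1. *The main theorem*

**Theorem 5.** *Let $\mathbb G$ be a simply connected $\mathbb Z_\ell$-spets for which $\ell$ is very good, and let $q$ be a power of a prime different from $\ell$. Then*
$$(\dim B_0)_\ell=|S|\qquad\text{and}\qquad(\dim B_0)_{\ell'}\equiv|R|_{\ell'}\pmod\ell .$$

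*Proof.* We prove (2.3) with $b=1$ for every $q\in\mathbb Z_\ell^\times$ of infinite order.

The elements $s$ in Definition 1 are finite in number. Neither they nor the cosets $\mathbb G(s)$ change when $q$ is replaced by a sufficiently close $\ell$-adic number. So $\dim B_0$ is continuous in $q$. By Dirichlet's theorem, a case of (2.3) which is known for all primes $q$ in a residue class modulo $\ell$ holds for all our $q$ in that class.

Since $(W,L)$ is simply connected, $L$ is the direct sum of the lattices of the irreducible factors of $W$. These are permuted by $\phi$ in cycles of length prime to $\ell$. Both sides of (2.3) are multiplicative over the cycles. By (S2), a cycle of length $k$ can be replaced by one factor, with $q$ replaced by $q^k$, and this does not change $a$. So we may assume that $W$ is irreducible, of rank $n$.

If $W$ is rational, the result is proved in [KMS2, §4]. If $W$ is imprimitive and non-rational with $n\ge4$, it is Theorem 3.

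In the remaining cases $\ell\nmid|W|$. Indeed, among the remaining spetsial groups, an odd prime $\ell$ dividing $|W|$ for which $W$ is $\ell$-adic occurs only for $G_{29}$ with $\ell=5$ and for $G_{34}$ with $\ell=7$. These primes are bad.

If $n\le3$, then either $r\le2$, or $r=n$ and $\zeta$ is regular. So Theorem 4 applies.

Five primitive groups remain. For them $\phi$ is a scalar modulo $W$ [BMM1, §3], and we absorb it into $q$. Then $r$ is the number of degrees of $W$ that are divisible by the order of $\zeta$.

| $W$ | degrees | orders of $\zeta$ with $r=n$ | orders of $\zeta$ with $2<r<n$ |
|---|---|---|---|
| $G_{29}$ | $4,8,12,20$ | $1,2,4$ | none |
| $G_{30}$ | $2,12,20,30$ | $1,2$ | none |
| $G_{32}$ | $12,18,24,30$ | $1,2,3,6$ | none |
| $G_{33}$ | $4,6,10,12,18$ | $1,2$ | $3,6$ |
| $G_{34}$ | $6,12,18,24,30,42$ | $1,2,3,6$ | none |

*Table 1. The non-rational primitive spetsial groups of rank at least four.*

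If $r=n$, the scalar $\zeta$ lies in $W$. By (S2) we may then replace $q$ by $\zeta^{-1}q\equiv1\pmod\ell$, and that case is proved in [KMS2, §4].

For $G_{33}$ and $\zeta$ of order $3$ or $6$ we have $r=3$. Exactly three of the codegrees $0,6,8,12,14$ are divisible by the order of $\zeta$, so $\zeta$ is regular. In all other cases $r\le2$. Theorem 4 covers both situations. ∎

### 7.2. *Concluding notes*

In every case treated in Sections 5 and 6, the congruence holds modulo $\ell^a$, which is stronger than (1.1). We have not examined whether this is also true in the cases quoted from [KMS2]. The second conjecture of that paper, and its freeness conjecture for the Yokonuma type algebra, are not addressed here.

The formula of Theorem 2 includes the characters attached to elements of $S$ outside the torus. It would be interesting to find a framized algebra, with one torus $T_w$ for each $w$, whose Schur elements account for all of them. Kessar, Malle and Semeraro point out that no such algebra is known even for Weyl groups.
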